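# Short proofs of the finite generation theorems for [R,R] and [K,K]

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alahmadi, Alsulami, Jain and Zelmanov proved that the Lie algebras $[R,R]$ and $[K,K]$ of a finitely generated associative algebra $R$ are finitely generated when $R$ has a suitable idempotent. We give short elementary proofs of all three of their theorems. The theorem on $[R,R]$ follows from the pigeonhole principle and one two-term identity. For simple algebras we obtain finite generation of $[K,K]$ itself, and not only of its quotient by central elements.

## 1. Introduction

Throughout, $F$ is a field of characteristic not 2 and $R$ is a **finitely generated** associative $F$-algebra. It need not be unital; an identity $1$ is adjoined when necessary. If $R$ has an involution $*$, then $K=\{r\in R: r^*=-r\}$. For subspaces $U,V$, the symbols $UV$ and $[U,V]$ denote linear spans.

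Herstein asked when the Lie algebras attached to $R$ are finitely generated. Alahmadi, Alsulami, Jain and Zelmanov [1] gave three answers, which we prove in the following form.

**Theorem 1.** *If $e\in R$ is an idempotent with $ReR=R(1-e)R=R$, then the Lie algebra $[R,R]$ is finitely generated.*

**Theorem 2.** *If $R$ has an involution and $e\in R$ is an idempotent with $ee^*=e^*e=0$ and $ReR=R(1-e-e^*)R=R$, then the Lie algebra $[K,K]$ is finitely generated.*

**Theorem 3.** *If $R$ is simple with an involution and $e\in R$ is a nonzero idempotent with $ee^*=e^*e=0$, then the Lie algebra $[K,K]$ is finitely generated.*

In [1], Theorem 3 is stated only for the quotient $[K,K]/([K,K]\cap Z)$, where $Z$ is the centre of $R$. The hypothesis $e\ne0$ is tacit there, since the proof needs $ReR=R$.

### Previous proofs

Lemma numbers in this subsection refer to the arXiv version of [1].

The proof of Theorem 1 in [1] establishes finite generation first for an associative pair, by estimates on word lengths, and then for a Jordan pair, by a chain of three identities (Lemmas 1–3).

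A second proof is due to Alahmadi and Alsulami [2]. They prove the more general result that all proper terms of the Lie derived series of an algebra generated by finitely many nilpotent elements are finitely generated. Their argument uses Kaplansky's theorem on primitive PI-algebras and the Razmyslov–Kemer–Braun theorem on the nilpotence of the radical.

I know of no proofs of Theorems 2 and 3 other than those in [1]. There, Theorem 2 rests on a case analysis of products of symmetric and skew elements (Lemma 7). Theorem 3 uses Amitsur's theorem on identities with involution, the structure theorems of Herstein and Baxter for $K$, and local nilpotence of the Baer radical (Lemmas 8–11).

### What is new

We keep the general plan of [1], which is to shorten long words in the generators, but we shorten them directly.

* **Theorem 1** follows from the single identity (2) below, with no pair theory, linearization or PI-theory. The case of (2) in which $q$ is empty is the first of the three identities in [1]. Allowing arbitrary $q$ makes the other two unnecessary.
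* **Theorem 2** follows from identities (5) and (6), which replace the case analysis.
* **Theorem 3** follows by rotating a word twice. This replaces the Baer radical argument and gives an explicit generating set. The theorems of Amitsur, Herstein and Baxter on $K$ are not needed.

The only result used without proof is Zariski's lemma: a field that is finitely generated as an $F$-algebra is finite-dimensional over $F$. It is needed only in a degenerate case of Theorem 3.

## 2. Proof of Theorem 1

The standard identity $[xy,r]=[x,yr]+[y,rx]$ shows that, for any subspace $V$, the elements $x$ with $[x,R]\subseteq[V,R]$ form a subalgebra. Hence

$$[R,R]=[V,R]\quad\text{whenever $V$ generates the algebra $R$.}\tag{1}$$

Put $f=1-e$, $A=eRf$ and $B=fRe$. The hypothesis gives $AB=eRe$ and $BA=fRf$, so $A+B$ generates $R$, as noted in [2]. By (1),

$$[R,R]=[A+B,R]\subseteq A+B+[A,B].$$

Since $A=[e,A]$ and $B=[B,e]$, the Lie algebra generated by $A+B$ is exactly $[R,R]$.

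Choose finite sets $X\subseteq A$ and $Y\subseteq B$, each of size at most $m$, that together generate $R$. Since $A^2=B^2=0$, the algebra $R$ is spanned by words whose letters alternate between $X$ and $Y$. Those of even length lie in $eRe+fRf$. So those of odd length, which we call *odd words*, span $A+B$.

**Claim.** *The odd words of length less than $2m$ generate the Lie algebra $[R,R]$.*

Let $w$ be a longer odd word. By symmetry, suppose that it begins and ends in $X$. It has more than $m$ letters from $X$, so some $x\in X$ occurs twice. Write $w=pxvxq$, where $p$ and $q$ may be empty. For $a,c\in A$ and $b\in B$ we have $[[a,b],c]=abc+cba$. Therefore

$$\boxed{\,pxvxq=[[px,v],xq]-\tfrac12\,[[x,qvp],x].\,}\tag{2}$$

Each of $px$, $v$, $xq$, $x$, $qvp$ is an odd word shorter than $w$. Induction on length proves the claim, and with it Theorem 1. ∎

## 3. Two standard lemmas

When $R$ has an involution, put $\kappa(r)=r-r^*$. Then $K=\kappa(R)$ and

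$$[k,\kappa(r)]=\kappa([k,r])\qquad(k\in K,\ r\in R).\tag{3}$$

**Lemma 4.** *If a subspace $V\subseteq K$ generates the algebra $R$, then $[K,K]=\kappa([R,R])=[V,K]$.*

*Proof.* By (1) and (3), $[K,K]\subseteq\kappa([R,R])=\kappa([V,R])=[V,K]\subseteq[K,K]$. ∎

The next lemma goes back to Montgomery and Small [5].

**Lemma 5.** *Let $e\in R$ be an idempotent with $ReR=R$. Then $T=eRe$ is a finitely generated algebra, and $eR$ and $Re$ are finitely generated left and right $T$-modules, respectively.*

*Proof.* Since $R=ReR$, the algebra $R$ is generated by finitely many products $u_iv_i$ with $u_i\in Re$ and $v_i\in eR$. Regroup a word in these generators as

$$u_{i_1}(v_{i_1}u_{i_2})\cdots(v_{i_{k-1}}u_{i_k})v_{i_k}.$$

This shows that $T$ is generated by the elements $eu_i$, $v_iu_j$, $v_ie$, and that $eR=\sum Tv_i$ and $Re=\sum u_iT$. ∎

## 4. Proof of Theorem 2

Put $f=e^*$ and $s=1-e-f$. The idempotents $e,f,s$ are pairwise orthogonal, and $ReR=RfR=RsR=R$. For $i,j,k\in\{e,f,s\}$, the spaces $R_{ij}=iRj$ therefore satisfy

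$$R_{ij}R_{jk}=R_{ik},\qquad R_{ij}^*=R_{j^*i^*}.$$

Put $T=R_{ee}$, $P=\kappa(R_{es})$ and $Q=\kappa(R_{fs})$. By (3),

$$[\kappa(t),\kappa(a)]=\kappa(ta)\qquad(t\in T,\ a\in R_{es}).\tag{4}$$

Taking $t=e$ gives $P\subseteq[K,K]$. The hypotheses are symmetric in $e$ and $f$, so also $Q\subseteq[K,K]$.

**Step 1. The space $P+Q$ generates $R$ as an associative algebra and $[K,K]$ as a Lie algebra.**

For $a,b\in R_{es}$ we have $\kappa(a)\kappa(b)=-ab^*$. Hence $PP=R_{ef}$ and $[P,P]=\kappa(R_{ef})$. Likewise $QQ=R_{fe}$ and $[Q,Q]=\kappa(R_{fe})$.

The associative subalgebra generated by $P+Q$ thus contains $R_{ef}$ and $R_{fe}$, and their products $R_{ee}\ni e$ and $R_{ff}\ni f$. So it contains $eP=R_{es}$ and $fQ=R_{fs}$. Being $*$-stable, it also contains $R_{sf}$, $R_{se}$ and $R_{ss}=R_{se}R_{es}$. It therefore equals $R$.

Lemma 4 now gives $[K,K]=[P+Q,K]$. Moreover,

$$K=\kappa(R_{ee}+R_{ff}+R_{ss})+P+Q+[P,P]+[Q,Q].$$

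By (3), bracketing with the first summand preserves $P$ and $Q$. So $[P+Q,K]$ lies in the Lie algebra generated by $P+Q$, which completes Step 1.

By symmetry, it remains to show that $P$ lies in a finitely generated Lie subalgebra of $[K,K]$.

**Step 2. Choosing generators of $T$.**

Let $D=\{t\in T:\kappa(t)\in[K,K]\}$. By Lemma 4, $[K,K]$ contains every skew element of $[R,R]$. In particular, $[T,T]\subseteq D$.

The spaces $R_{ef}$ and $R_{fe}$ are $*$-stable. So $T=R_{ef}R_{fe}$ is spanned by products $t=ab$ in which each of $a\in R_{ef}$ and $b\in R_{fe}$ is symmetric or skew. For such a product $t^*=\pm ba$, and squaring removes the sign:

$$\kappa(t^2)=abab-baba=[a,bab].\tag{5}$$

Thus $t^2\in D$. By Lemma 5, $T$ is generated by finitely many elements $t_1,\dots,t_n$ with $t_i^2\in D$, and $R_{es}=\sum_jTc_j$ for finitely many $c_j\in R_{es}$.

**Step 3. Shortening words.**

Consider words in $t_1,\dots,t_n$, with the empty word equal to $e$. A word of length $n+1$ repeats some letter $t$, so it has the form $ptqtr$. We have

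$$ptqtr=[pt,q]\cdot tr+[qp,t^2]\cdot r+t^2\cdot qpr.\tag{6}$$

Each term on the right is an element of $D$ times a shorter word. Let $D_0\subseteq D$ be the finite set of left factors obtained from all words of length $n+1$. Applying (6) to its first $n+1$ letters, we can write any word of length greater than $n$ as a sum of terms $dw'$, with $d\in D_0$ and $w'$ a shorter word.

Let $L\subseteq[K,K]$ be the Lie algebra generated by $\kappa(D_0)$ and the finitely many elements $\kappa(wc_j)$ with $w$ of length at most $n$. By (4),

$$\kappa(dw'c_j)=[\kappa(d),\kappa(w'c_j)].$$

Induction on length gives $\kappa(wc_j)\in L$ for every word $w$. Hence $P\subseteq L$. ∎

## 5. Proof of Theorem 3

Put $f=e^*$ and $s=1-e-f$. By simplicity, $ReR=RfR=R$. If $RsR=R$, then Theorem 2 applies. Otherwise $RsR=0$. The right annihilator of $R$ is an ideal not containing $e$, so it is zero. Thus $sR=0$ and $Rs=(sR)^*=0$.

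We may therefore assume that $R$ is unital with $e+f=1$. Put

$$T=eRe,\quad A=eRf,\quad B=fRe,\quad K_+=\kappa(A)\subseteq A,\quad K_-=\kappa(B)\subseteq B.$$

Theorem 3 is trivial when $\dim_FR<\infty$, so it follows from the next two lemmas.

**Lemma 6.** *If $K_++K_-$ generates $R$, then $[K,K]$ is finitely generated.*

*Proof.* Choose finite sets $X\subseteq K_+$ and $Y\subseteq K_-$, each of size at most $m$, that together generate $R$. As in Section 2, the odd words span $A+B$. Let $L$ be the Lie algebra generated by the elements $\kappa(w)$, where $w$ is an odd word of length less than $2m$. We show that $L=[K,K]$.

We have $K_\pm=[e-f,K_\pm]\subseteq[K,K]$, and Lemma 4 gives

$$[K,K]=[K_++K_-,K]\subseteq K_++K_-+[K_+,K_-].$$

So it suffices to show that every odd word lies in the subspace

$$M=\{r\in R:\kappa(r)\in L\}.$$

Each letter $z=\frac12\kappa(z)$ lies in $L$, so $[z,M]\subseteq M$ by (3).

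Let $w$ be an odd word of length $\ell>2m$, say beginning and ending in $X$, and assume that all shorter odd words lie in $M$. If $u$ is an alternating word of length $\ell-1$ and $u'$ is a cyclic rotation of it, then $u-u'\in M$. Indeed, one step of rotation changes $zr$ into $rz$, where $z$ is a letter and $r\in M$. Consequently, for $x\in X$,

$$
\begin{aligned}
ux-u'x&=[u-u',x]\in M&&\text{if $u$ and $u'$ both begin in $X$},\\
xu-xu'&=[x,u-u']\in M&&\text{if $u$ and $u'$ both end in $X$}.
\end{aligned}
$$

Some letter $x\in X$ occurs twice in $w$. Rotate all but the last letter of $w$ to bring one occurrence to the front. Then rotate all but the first letter to bring another occurrence to the end. Modulo $M$, this turns $w$ into

$$xvx=-\tfrac12[x,[x,v]],$$

where $v$ is a shorter odd word. Hence $w\in M$. ∎

**Lemma 7.** *Either $K_++K_-$ generates $R$, or $\dim_FR<\infty$.*

*Proof.* The algebra $T$ has identity $e$. It is simple, because $TtT=eRtRe=T$ for $0\ne t\in T$. Its centre $C$ is therefore a field.

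Let $S\subseteq T$ be the subalgebra generated by $K_+K_-$. For $t\in T$, $k\in K_+$ and $l\in K_-$ we have $\kappa(tk)=tk+kt^*\in K_+$ and $\kappa(lt)=lt+t^*l\in K_-$. Hence

$$[t,kl]=\kappa(tk)\,l-k\,\kappa(lt)\in K_+K_-,$$

and so $[T,S]\subseteq S$. A classical argument of Herstein [4, Chapter 1] now shows that $S=T$ or $S\subseteq C$. We recall it.

* Suppose that $c=[u,v]\ne0$ for some $u,v\in S$. For $t,t'\in T$ we have $ct=[u,vt]-v[u,t]\in S$, and then $t'ct=[t',ct]+ctt'\in S$. So $S\supseteq TcT=T$.
* Suppose that $S$ is commutative. For $u\in S$, the derivation $\delta=[u,\cdot\,]$ of $T$ has square zero, so $2\delta(t)\delta(t')=\delta^2(tt')=0$. Replacing $t'$ by $t't$ gives $\delta(t)T\delta(t)=0$. So $\delta=0$ and $u\in C$.

If $S=T$, then $K_+$ and $K_-$ are nonzero. The subalgebra they generate contains $T$ and $T^*=fRf$. It then contains $TK_+T^*=eRK_+Rf=A$, and likewise $B$. So it equals $R$.

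Now suppose that $S\subseteq C$. We claim that

$$t^2\in Ct+C\qquad\text{for all }t\in T.\tag{7}$$

If $kl\neq0$ for some $k\in K_+$ and $l\in K_-$, then (7) follows from

$$t^2\cdot kl=t\cdot\kappa(tk)l-(tkt^*)l,$$

because $kl$, $\kappa(tk)l$ and $(tkt^*)l$ all lie in $K_+K_-\subseteq C$.

If instead $K_+K_-=0$, then $kt^*l=\kappa(tk)l-tkl=0$, so $K_+RK_-=0$. By simplicity one of $K_\pm$ is zero. As $T$ and $T^*$ are anti-isomorphic, we may assume it is $K_+$. Then every element of $A$ is symmetric, so $ta=at^*$ for $t\in T$ and $a\in A$. Hence

$$tt'a=at'^*t^*=t'at^*=t'ta.$$

Thus $[T,T]T=[T,T]AB=0$. So $T=C$, and (7) holds again.

Applying (7) to $t$, $t'$ and $t+t'$ gives $tt'+t't\in Ct+Ct'+C$. By Lemma 5, $T$ has finitely many generators. It is therefore spanned over $C$ by $e$ and the products of distinct generators in increasing order, so $\dim_CT<\infty$.

We finish with the argument of Artin and Tate [3]. Choose a $C$-basis $b_1,\dots,b_d$ of $T$. Let $C_0\subseteq C$ be the unital $F$-subalgebra generated by the coordinates of the generators of $T$ and of the products $b_ib_j$. Then $T=\sum C_0b_i$, so $C=C_0$. Zariski's lemma gives $\dim_FC<\infty$, and hence $\dim_FT<\infty$. By Lemma 5, $Re$ and $eR$ are finite-dimensional, and so is $R=Re\cdot eR$. ∎

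## References

[1] A. Alahmadi, H. Alsulami, S. K. Jain and E. Zelmanov, *Finite generation of Lie algebras associated with associative algebras*, J. Algebra 426 (2015), 69–78; arXiv:1404.6942.

[2] A. Alahmadi and H. Alsulami, *Finite generation of Lie derived powers of associative algebras*, J. Algebra Appl. 18 (2019), 1950059; arXiv:1712.07303.

[3] E. Artin and J. Tate, *A note on finite ring extensions*, J. Math. Soc. Japan 3 (1951), 74–77.

[4] I. N. Herstein, *Topics in Ring Theory*, University of Chicago Press, 1969.

[5] S. Montgomery and L. W. Small, *Fixed rings of Noetherian rings*, Bull. London Math. Soc. 13 (1981), 33–38.
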